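\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{paralist}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\BL}{\mathrm{BL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\title{On the exact cost of deducing conditional from joint unconditional bootstrap consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

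\begin{document}
\maketitle

\begin{abstract}
B\"ucher and Kojadinovic showed that, for stochastic processes with a tight weak limit, conditional consistency of a bootstrap is equivalent to unconditional weak convergence of the process jointly with two replicates. We give the sharp quantitative form of this equivalence. Let $Q$ be a separable law on an arbitrary metric space, and suppose that two bootstrap replicates, which need not be measurable, are within bounded Lipschitz distance $\delta$ of $Q\otimes Q$. Then the expected conditional error is at most a universal multiple of $\inf_{N\ge2}(N\delta+L_N/N)$, where $L_N$ is the expected length of a minimum spanning tree on $N$ independent draws from $Q$. For every $Q$, this is optimal up to a universal factor and an additive bias term of order $\delta$. As a consequence, the assumption of a weak limit can be replaced by a covering condition that is both necessary and sufficient. As a by-product, we find the optimal exponent in an inequality of Hauray and Mischler on the propagation of chaos.
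\end{abstract}

\section{Introduction}

A resampling scheme is usually justified by showing that the conditional law of a bootstrap replicate, given the data, approaches the law to be estimated. Conditional laws can be hard to handle, especially for non-measurable stochastic processes, where they are replaced by the construction of \cite{GinZin90}. An alternative going back to \cite{Hoe52} is to study the unconditional joint law of two replicates; see \citet[Lemma~4.1]{DumZer13} and \citet[Section~1.13]{VanWel23}. The main result of \citet[Lemma~3.1]{BucKoj19} is that the two approaches are equivalent for processes in the space $\ell^\infty(T)$ of bounded functions, provided that the original process converges weakly to a tight limit and that the bootstrap weights are independent of the data.

That result leaves two questions open. First, it is qualitative: it does not say how large the conditional error can be when the unconditional error is known. Second, it needs a weak limit, whereas the bootstrap is often used when the law to be estimated, or even the space carrying it, changes with the sample size. Consistency then means that two sequences of laws merge. This point of view is developed in \cite{DarDiaFre88}, \cite{BelSjo00} and, recently, \cite{Koj26}, where the fixed limit is singled out as an ingredient of Hoeffding's argument.

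The closest quantitative result that we know of belongs to the theory of propagation of chaos, in which the same argument is classical \citep[Proposition~2.2]{Szn91}. For measurable random vectors in $\R^k$ with moments of order $q$, \citet[Theorem~1.2]{HauMis14} bound the analogue of the conditional error by a multiple of the unconditional error raised to any power smaller than $1/(k+1+k/q)$. Their proof passes through a negative Sobolev norm. Related comparisons of transport distances with Hilbert norms are studied in \cite{VayGri23}.

The main contribution of this note is to determine the worst possible conditional error, up to universal constants, for every separable law on every metric space. It is governed by how well the law can be approximated by a short tree. The upper bound requires no measurability, no weak limit and no independence between weights and data. We keep the idea of passing through a Hilbert norm, but the norm is now built from an electrical network fitted to the metric. The second question is then settled as well: the equivalence holds for all resampling schemes if and only if, at each precision, the laws to be estimated are essentially carried by a bounded number of balls.

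Section~\ref{sec:sharp} contains the upper and lower bounds. The necessary and sufficient condition is derived in Section~\ref{sec:equiv}. Section~\ref{sec:rates} evaluates the bounds for laws on $\R^k$ and for the Brownian bridge, and Section~\ref{sec:concl} concludes. The geometric lemma behind the upper bound is proved in the appendix.

Throughout, $\Ex^*$ and $\Ex_*$ are outer and inner expectations, `$\leadsto$' is weak convergence in the sense of Hoffmann-J\o rgensen, and $Qh=\int h\,dQ$. A \emph{law} is a Borel probability measure concentrated on a separable set.

\section{Sharp comparison of conditional and unconditional errors in metric spaces}
\label{sec:sharp}

Let $(\Db,d)$ be a metric space, put $\rho=\min(d,2)$, and give $\Db^M$ the sum metric. Let $\BL_1(\Db)$ be the set of $1$-Lipschitz functions from $\Db$ to $[-1,1]$. Up to additive constants, these are exactly the functions that are $1$-Lipschitz for $\rho$. For an arbitrary map $Y$ from a probability space into $\Db$ and a law $Q$, set
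\[
d_\BL(Y,Q)=\sup_{h\in\BL_1(\Db)}|\Ex^*h(Y)-Qh|.
\]
Since $\Ex^*h(Y)+\Ex^*\{-h(Y)\}\ge0$, the absolute value can be dropped here and in the similar suprema below. We also write $d_\BL$ for the usual bounded Lipschitz distance between two laws.

\begin{cond}[Resampling mechanism]\label{cond:mech}
Let $\X$ be a probability space and $\kappa$ a Markov kernel from $\X$ to a measurable space $\W$. The data $X$ and the weights $W^{(1)},W^{(2)},\dots$ are the coordinates of $\X\times\W^{\N}$, and, given $X$, the weights are independent with distribution $\kappa(X,\cdot)$. The statistic is $Z^{(0)}=Z^{(0)}(X)$ and its bootstrap replicates are $Z^{(i)}=Z(X,W^{(i)})$, $i\in\N$, where $Z^{(0)}:\X\to\Db$ and $Z:\X\times\W\to\Db$ are arbitrary maps.
\end{cond}

A constant kernel gives the product structure used in \citet[Section~3]{BucKoj19}. Their separable setting is obtained by taking $\W=\Db$, $Z(x,w)=w$ and $\kappa$ the conditional distribution of a replicate.

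Recall that the outer expectation of a bounded map is the expectation of a bounded measurable majorant \citep[Lemma~1.2.1]{VanWel96}. This majorant can be chosen not to depend on weights on which the map does not depend, by integrating them out. Write $\Ex_x^*$ for the outer integral with respect to $\kappa(x,\cdot)$. Given a law $Q$ on $\Db$, the \emph{conditional error} is
\[
\Delta=\Ex^*\Delta(X),\qquad \Delta(x)=\sup_{h\in\BL_1(\Db)}\big|\Ex_x^*h\{Z(x,\cdot)\}-Qh\big|,
\]
and the \emph{unconditional errors} are
\[
\delta_M=d_\BL\big\{(Z^{(1)},\dots,Z^{(M)}),Q^{\otimes M}\big\},\qquad
\bar\delta_M=d_\BL\big\{(Z^{(0)},\dots,Z^{(M)}),Q^{\otimes(M+1)}\big\}.
\]
Clearly $\delta_1\le\delta_2\le\bar\delta_2$.

For a finite non-empty $S\subset\Db$, let $\ell(S)$ be the length, for $\rho$, of a minimum spanning tree on $S$, and let $e_Q(S)=\int\rho(z,S)\,Q(dz)$. Define
\[
\Phi_Q(\delta)=\inf_S\Big\{\sqrt{\delta\,\ell(S)}+e_Q(S)\Big\},\qquad\delta\ge0,
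\]
where the infimum is over all such sets. This is a variant of the average distance problem of \cite{ButOudSte02}. The following is our main result.

\begin{thm}[Sharp comparison]\label{thm:main}
Let $Q$ be a law on a metric space $\Db$.
\begin{compactenum}[(i)]
\item Every resampling mechanism satisfies
\[
\Delta\le4\,\Phi_Q(\delta_2)+2\,\delta_1.
\]
\item For every $\delta>0$, there is a resampling mechanism such that
\[
\bar\delta_M\le\binom M2\delta\quad\text{for all }M\ge2,\qquad\text{and}\qquad\Delta\ge\frac1{45}\,\Phi_Q(\delta).
\]
Its maps are measurable, its weights are independent of the data, and each of $Z^{(0)},Z^{(1)},\dots$ has law $Q$.
\end{compactenum}
\end{thm}

\noindent Some comments are in order.
\begin{compactitem}
\item Among all mechanisms with $\delta_1=0$ and $\delta_2\le\delta$, the supremum of $\Delta$ lies between $\Phi_Q(\delta)/45$ and $4\Phi_Q(\delta)$. The bound is thus optimal for each individual $Q$ and each $\delta$.
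\item The bias term in (i) is unavoidable, because $\Delta\ge\delta_1$ for measurable replicates.
\item By (ii), the order of the bound does not improve if one also controls the original statistic and any fixed number of further replicates.
\end{compactitem}

The function $\Phi_Q$ can be expressed through a single classical sequence.

\begin{prop}\label{prop:mst}
Let $Y_1,Y_2,\dots$ be independent with law $Q$, and let $L_N=\Ex\,\ell(\{Y_1,\dots,Y_N\})$. For all $\delta>0$,
\[
\frac25\{\Phi_Q(\delta)+\delta\}\le\inf_{N\ge2}\Big(N\delta+\frac{L_N}N\Big)\le3\{\Phi_Q(\delta)+\delta\}.
\]
\end{prop}

The proof of the upper bound rests on the next lemma, proved in Appendix~\ref{app}. It approximates all Lipschitz functions by affine functions of one feature map whose inner product is Lipschitz in each variable. The constants depend neither on the space nor on the cardinality of $S$.

\begin{lem}\label{lem:feature}
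For every finite non-empty $S\subset\Db$, there is a map $\Psi:\Db\to\R^S$ with the following properties.
\begin{compactenum}[(a)]
\item For all $z,z',y,y'\in\Db$, $\;|\langle\Psi(z)-\Psi(z'),\Psi(y)-\Psi(y')\rangle|\le2\rho(z,z')$.
\item For every $h\in\BL_1(\Db)$, there are $a\in\R^S$ and $b\in\R$ such that $\|a\|^2\le2\ell(S)$ and
\[
|h(z)-b-\langle a,\Psi(z)\rangle|\le2\rho(z,S)\qquad\text{for all }z\in\Db.
\]
\end{compactenum}
\end{lem}

We also need three standard facts about spanning trees.
\begin{compactenum}[(T1)]
\item Walking around a minimum spanning tree gives a cyclic ordering of $S$ of total length at most $2\ell(S)$. In particular, $\ell(S')\le2\ell(S)$ for non-empty $S'\subset S$.
\item Let $S'\subset S$ be maximal among subsets whose points are at mutual $\rho$-distance at least $r$. Then $\rho(\cdot,S')<\rho(\cdot,S)+r$ and, by (T1), $|S'|\le1+2\ell(S)/r$.
\item Let $\Cc_r$ be the set of connected components of the graph on $S$ that joins points at $\rho$-distance at most $r$. By Kruskal's algorithm, $\ell(S)=\int_0^2(|\Cc_r|-1)\,dr$.
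\end{compactenum}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $S$ and take $\Psi$ from Lemma~\ref{lem:feature}. By (a), $\Psi$ is bounded and continuous. Both properties survive a translation of $\Psi$, so we may assume that $Q\Psi=0$. Put $K(z,y)=\langle\Psi(z),\Psi(y)\rangle$. Integrating (a) over $y'$ gives $|K(z,y)-K(z',y)|\le2\rho(z,z')$, and integrating this over $z'$ gives $|K|\le4$. As $K$ is symmetric, $K/4\in\BL_1(\Db^2)$. Moreover, $Q^{\otimes2}K=0$ and $\rho(\cdot,S)-1\in\BL_1(\Db)$. Hence there are bounded measurable functions
\[
U(x,w_1,w_2)\ge K\{Z(x,w_1),Z(x,w_2)\},\qquad V(x,w)\ge\rho\{Z(x,w),S\},
\]
whose integrals $u(x)$ and $v(x)$ with respect to $\kappa(x,\cdot)^{\otimes2}$ and $\kappa(x,\cdot)$ satisfy
\begin{equation}\label{eq:uv}
\Ex u(X)\le4\delta_2,\qquad\Ex v(X)\le e_Q(S)+\delta_1.
\end{equation}

Fix $x\in\X$ and $h\in\BL_1(\Db)$. The functional $\Ex^*_x$ is sublinear on the space of all bounded functions on $\W$. By the Hahn--Banach theorem, there is a linear functional $I$ on that space with
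\begin{equation}\label{eq:HB}
I\le\Ex_x^*,\qquad I\big[h\{Z(x,\cdot)\}\big]=\Ex_x^*h\{Z(x,\cdot)\}.
\end{equation}
The inequality forces $I$ to be monotone and to agree with $\kappa(x,\cdot)$ on measurable functions. Let $m=I[\Psi\{Z(x,\cdot)\}]\in\R^S$, computed coordinatewise. For every $w_1$,
\[
\langle\Psi\{Z(x,w_1)\},m\rangle=I\big[K\{Z(x,w_1),Z(x,\cdot)\}\big]\le\int U(x,w_1,w_2)\,\kappa(x,dw_2).
\]
Applying $I$ in the variable $w_1$ yields $\|m\|^2\le u(x)$.

Now take $a$ and $b$ from Lemma~\ref{lem:feature}(b). Integration with respect to $Q$ gives $|Qh-b|\le2e_Q(S)$. Therefore
\[
\Ex_x^*h\{Z(x,\cdot)\}-Qh\le\langle a,m\rangle+2v(x)+2e_Q(S)\le\sqrt{2\ell(S)u(x)}+2v(x)+2e_Q(S).
\]
The right-hand side is measurable and does not depend on $h$, so it majorizes $\Delta(x)$. By Jensen's inequality and \eqref{eq:uv},
\[
\Delta\le\sqrt{8\,\ell(S)\,\delta_2}+4e_Q(S)+2\delta_1.
\]
It remains to take the infimum over $S$.
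\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
If $Q$ is a point mass, then $\Phi_Q=0$ and constant maps will do. Otherwise, put
\[
\Lambda_N=\inf_S\{\ell(S)/N+e_Q(S)\},\qquad N\in\N.
\]
We have $\Lambda_N\le2$, and $\Lambda_N>0$ because $\ell(S)+2e_Q(S)\ge Q^{\otimes2}\rho>0$. Let $N$ be the smallest integer with $16\Lambda_N/N\le\delta$, and fix $S$ with $\ell(S)/N+e_Q(S)\le4\Lambda_N/3$.

\emph{Cutting $Q$ along a tour.} Order $S=\{s_1,\dots,s_p\}$ as in (T1). Let $Y$ have law $Q$, and let $\pi(Y)$ be the first point of $S$ nearest to $Y$. Split $[0,1)$ into consecutive intervals of lengths $\Pr\{\pi(Y)=s_i\}$, and let $\tau$ be the step function equal to $s_i$ on the $i$th interval. Given $Y$, draw $\Theta$ uniformly from the interval belonging to $\pi(Y)$. Then $\Theta$ is uniform on $[0,1)$ and $\pi(Y)=\tau(\Theta)$. If $[0,1)$ is viewed as a circle, the jumps of $\tau$ have total size at most $2\ell(S)$.

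For $j\in\Z_N=\Z/N\Z$, let $A_j=[j/N,(j+1)/N)$, let $Q_j$ be the law of $Y$ given $\Theta\in A_j$, and put $\bar Q_j=(Q_j+Q_{j+1})/2$. The average of the $\bar Q_j$ is $Q$. By the triangle inequality, $\sigma_j=\bar Q_j^{\otimes2}\rho$ is at most $2\bar Q_j\rho(\cdot,S)$ plus the total size of the jumps of $\tau$ in $A_j\cup A_{j+1}$. Each jump is counted for at most two values of $j$, so
\begin{equation}\label{eq:spread}
\sum_j\sigma_j\le2Ne_Q(S)+4\ell(S)\le\frac{16}3N\Lambda_N.
\end{equation}

\emph{The mechanism.} The data consist of independent variables $Y_*\sim Q$, $Y_j\sim Q_j$ and $B_j\sim\mathrm{Bernoulli}(1/2)$, $j\in\Z_N$, where $Y_*$ and the $Y_j$ take values in a separable set carrying $Q$. The weights are uniform on $\Z_N$ and independent of the data. Set
\[
Z^{(0)}=Y_*,\qquad Z(X,j)=Y_{j+B_j}.
\]
Then $Z(X,j)$ has law $\bar Q_j$, so every $Z^{(i)}$ has law $Q$.

\emph{The unconditional errors.} Call $i\in\{1,\dots,M\}$ bad if $W^{(i)}-W^{(i')}\in\{-1,0,1\}$ for some $i'<i$. Given $W^{(i)}$, this has probability at most $3(i-1)/N$. Given all the weights, $Z^{(0)}$ and the replicates with good indices depend on disjoint sets of data variables, and are thus independent. Replace each replicate with a bad index $i$ by a fresh draw from $\bar Q_{W^{(i)}}$. The resulting vector has law $Q^{\otimes(M+1)}$. This coupling and \eqref{eq:spread} give
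\[
\bar\delta_M\le\sum_{i=1}^M\frac{3(i-1)}N\cdot\frac1N\sum_j\sigma_j\le\binom M2\frac{16\Lambda_N}N\le\binom M2\delta.
\]

\emph{The conditional error.} The conditional law $\mu$ of a replicate is given by $\mu f=N^{-1}\sum_jf(Y_{j+B_j})$. It is supported by $F=\{Y_j:j\in\Z_N\}$, so the test function $1-\rho(\cdot,F)$ shows that
\begin{equation}\label{eq:low1}
\Delta=\Ex\,d_\BL(\mu,Q)\ge\Ex\,e_Q(F).
\end{equation}
If $N=1$, then $\ell(F)=0$, whence $\Delta\ge\Phi_Q(\delta)$ and we are done. Assume $N\ge2$.

Let $\mu'$ be obtained from $\mu$ by replacing every $B_j$ by $1-B_j$, and put $\xi=\mu-\mu'$. For $C\subset F$,
\[
\xi(C)=\frac1N\sum_j(2B_j-1)\{\1_C(Y_{j+1})-\1_C(Y_j)\}.
\]
If $C$ is neither empty nor equal to $F$, at least one summand is non-zero. The signs being independent and symmetric, Jensen's inequality gives $\Ex\{|\xi(C)|\mid(Y_j)_j\}\ge1/N$. With $\Cc_r$ as in (T3) for the set $F$, define on $F$
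\[
f=\frac12\int_0^2\sum_{C\in\Cc_r}\mathrm{sign}\{\xi(C)\}\,\1_C\,dr.
\]
This is a signed version of the dual ``moats'' of network design \citep{GoeWil95}. Two points $y,y'$ lie in the same component when $r\ge\rho(y,y')$, so $f$ is $1$-Lipschitz for $\rho$. It extends to a function on $\Db$ with the same property. Hence
\[
d_\BL(\mu,Q)+d_\BL(\mu',Q)\ge\xi f=\frac12\int_0^2\sum_{C\in\Cc_r}|\xi(C)|\,dr.
\]
Since $\mu$ and $\mu'$ have the same distribution, (T3) yields $2\Delta\ge\Ex\,\ell(F)/(2N)$. Together with \eqref{eq:low1},
\[
5\Delta\ge\Ex\{\ell(F)/N+e_Q(F)\}\ge\Lambda_N.
\]

Finally, $\Lambda_{N-1}\le N\Lambda_N/(N-1)$, so the minimality of $N$ gives $\delta<16\Lambda_{N-1}/(N-1)\le64\Lambda_N/N$. Evaluating the definition of $\Phi_Q(\delta)$ along a minimizing sequence for $\Lambda_N$, we obtain $\Phi_Q(\delta)\le8\Lambda_N+\Lambda_N\le45\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mst}]
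Fix $S$. Joining each $Y_i$ to a nearest point of $S$ and using (T1) gives $L_N\le2\ell(S)+2Ne_Q(S)$. With $N=\max(2,\lceil\{\ell(S)/\delta\}^{1/2}\rceil)$, it follows that $N\delta+L_N/N\le2\delta+3\{\delta\ell(S)\}^{1/2}+2e_Q(S)$. This proves the second inequality.

Conversely, fix $N\ge2$ and take $S=\{Y_1,\dots,Y_{N-1}\}$. By (T1), $\Ex\,\ell(S)\le2L_N$. The nearest-neighbour distances of $Y_1,\dots,Y_N$ add up to at most twice the length of their minimum spanning tree, so $\Ex\,e_Q(S)\le2L_N/N$ by symmetry. Thus $\Phi_Q(\delta)\le(2\delta L_N)^{1/2}+2L_N/N\le N\delta+5L_N/(2N)$, and the first inequality follows since $\delta\le N\delta/2$.
\end{proof}

\section{Equivalent statements of bootstrap consistency without a weak limit}
\label{sec:equiv}

For each $n\in\N$, let now $Q_n$ be a law on a metric space $\Db_n$, and consider a resampling mechanism with values in $\Db_n$. The quantities of Section~\ref{sec:sharp} receive an index $n$. We assume only that $Q_n$ approximates the statistic, in the sense that
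\begin{equation}\label{eq:beta}
\beta_n=d_\BL(Z_n^{(0)},Q_n)\to0.
\end{equation}
If the statistic is measurable and $\Db_n$ is separable, one can simply let $Q_n$ be its law. Non-measurability of the replicates is quantified by
\[
\gamma_n=\sup_{h\in\BL_1(\Db_n)}\big\{\Ex^*h(Z_n^{(1)})-\Ex_*h(Z_n^{(1)})\big\}\le2\delta_{1,n}.
\]
Finally, $\hat P_{n,M}$ denotes the empirical distribution of $Z_n^{(1)},\dots,Z_n^{(M)}$.

\begin{cond}[Bounded covering]\label{cond:cover}
For every $\eps>0$, there is $N\in\N$ such that, for all large $n$, some $S_n\subset\Db_n$ with at most $N$ points satisfies $e_{Q_n}(S_n)\le\eps$.
\end{cond}

\begin{thm}[Exact range of the equivalence]\label{thm:equiv}
Consider the following assertions:
\begin{compactenum}[(a)]
\item $\delta_{2,n}\to0$ as $n\to\infty$;
\item $\bar\delta_{M,n}\to0$ as $n\to\infty$, for every $M\ge2$;
\item $\Delta_n\to0$ and $\gamma_n\to0$ as $n\to\infty$;
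\item $\Ex^*d_\BL(\hat P_{n,M},Q_n)\to0$ and $\gamma_n\to0$ as $n,M\to\infty$.
\end{compactenum}
If $(Q_n)$ satisfies Condition~\ref{cond:cover}, they are equivalent for every sequence of mechanisms satisfying~\eqref{eq:beta}. If it does not, there are measurable mechanisms with $\beta_n=0$ for which (a) and (b) hold while (c) and (d) fail.
\end{thm}

\noindent Before the proof, we comment on the scope of this result.
\begin{compactitem}
\item Condition~\ref{cond:cover} is weaker than tightness, since the centres $S_n$ may move freely. For instance, it holds for Gaussian laws on Euclidean spaces of arbitrary dimensions, with arbitrary means, whenever the ordered eigenvalues of the covariance matrices are dominated by a fixed summable sequence.
\item It fails for the standard Gaussian laws on $\R^{p_n}$ with the maximum norm if $p_n\to\infty$, because the largest mass of a unit ball tends to zero. There, joint convergence of every finite number of replicates does not certify consistency.
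\item Even then, a fast enough rate suffices. By Theorem~\ref{thm:main}, for positive $r_n\to0$, the bound $\delta_{2,n}\le r_n$ implies $\Delta_n\to0$ for all mechanisms if and only if $\Phi_{Q_n}(r_n)\to0$.
\end{compactitem}

The case of a fixed limit reads as follows. For $\Db=\ell^\infty(T)$ and a constant kernel, it contains Lemma~3.1 of \cite{BucKoj19}, whose assertion on the triple $(Z_n^{(0)},Z_n^{(1)},Z_n^{(2)})$ lies between (a) and (b).

\begin{cor}\label{cor:fixed}
Suppose that $\Db_n=\Db$, $Q_n=Q$ and $Z_n^{(0)}\leadsto Q$. Then the following are equivalent:
\begin{compactenum}[(a)]
\item $(Z_n^{(1)},Z_n^{(2)})\leadsto Q\otimes Q$;
\item $(Z_n^{(0)},\dots,Z_n^{(M)})\leadsto Q^{\otimes(M+1)}$ for every $M\ge2$;
\item $\Delta_n(X_n)\to0$ in outer probability, and $Z_n^{(1)}$ is asymptotically measurable.
\end{compactenum}
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
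We first note that Condition~\ref{cond:cover} is equivalent to
\begin{equation}\label{eq:equi}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Phi_{Q_n}(\delta)=0.
\end{equation}
The condition implies \eqref{eq:equi} because $\ell(S)\le2|S|$. Conversely, if $\{\delta\ell(S)\}^{1/2}+e_{Q_n}(S)\le\eps$, then (T2) with $r=\eps$ gives a set $S'$ with $|S'|\le1+2\eps/\delta$ and $e_{Q_n}(S')\le2\eps$.

Assume now that Condition~\ref{cond:cover} holds. We drop the index $n$ where convenient.

$(b)\Rightarrow(a)$: this follows from $\delta_2\le\bar\delta_2$.

$(a)\Rightarrow(d)$: consider a new mechanism with data $(X,W^{(1)},\dots,W^{(M)})$, an independent weight $J$ that is uniform on $\{1,\dots,M\}$, and replicate $Z^{(J)}$. Its conditional law is $\hat P_M$, and its one-replicate error is at most $\delta_1$. For two independent weights and $h\in\BL_1(\Db^2)$,
\[
\Ex^*h(Z^{(J_1)},Z^{(J_2)})\le\frac1{M^2}\sum_{i,j=1}^M\Ex^*h(Z^{(i)},Z^{(j)})\le Q^{\otimes2}h+\delta_2+\frac2M.
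\]
Theorem~\ref{thm:main}(i) therefore gives $\Ex^*d_\BL(\hat P_M,Q)\le4\Phi_Q(\delta_2+2/M)+2\delta_1$. We conclude by \eqref{eq:equi} and $\gamma\le2\delta_1\le2\delta_2$.

$(d)\Rightarrow(c)$: let $U(x,w_1,\dots,w_M)$ be a bounded measurable majorant of $d_\BL(\hat P_M,Q)$. Fix $x$ and $h\in\BL_1(\Db)$, and apply the functional $I$ of \eqref{eq:HB}, in each weight in turn, to the inequality $M^{-1}\sum_ih\{Z(x,w_i)\}-Qh\le U$. This gives $\Delta(x)\le\int U(x,\cdot)\,d\kappa(x,\cdot)^{\otimes M}$. Hence, for every $M$ and without using Condition~\ref{cond:cover},
\begin{equation}\label{eq:MC}
\Delta\le\Ex^*d_\BL(\hat P_M,Q).
\end{equation}

$(c)\Rightarrow(b)$: we begin with product test functions. Let $g_0,\dots,g_M\in\BL_1(\Db)$. Let $\bar g_i$ and $\underline g_i$ be a $[-1,1]$-valued measurable majorant and minorant of $g_i(Z^{(i)})$ that attain its outer and inner expectations. They can be chosen to depend only on $(X,W^{(i)})$, and only on $X$ if $i=0$. For $i\ge1$, the number $\Ex_x^*g_i\{Z(x,\cdot)\}$ lies between the $\kappa(x,\cdot)$-integrals of $\underline g_i$ and $\bar g_i$. Consequently,
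\begin{equation}\label{eq:one}
|\Ex^*g_i(Z^{(i)})-Qg_i|\le\Ex\big|\Ex(\bar g_i\mid X)-Qg_i\big|\le\Delta+\Ex(\bar g_i-\underline g_i)\le\Delta+\gamma.
\end{equation}
In particular, $\delta_1\le\Delta+\gamma\to0$. Also, $|\Ex\bar g_0-Qg_0|\le\beta$ and $\Ex(\bar g_0-\underline g_0)\le2\beta$. Since $\prod_ig_i(Z^{(i)})\le\prod_i\bar g_i+\sum_i(\bar g_i-\underline g_i)$, conditional independence of the weights yields
\begin{equation}\label{eq:prod}
\Ex^*\prod_{i=0}^Mg_i(Z^{(i)})-\prod_{i=0}^MQg_i\le3\beta+M(\Delta+2\gamma)=:\eta.
\end{equation}

Next, fix $\eps\in(0,1)$, take $N$ and $S=S_n$ from Condition~\ref{cond:cover}, and put $\theta=\eps/N$. For $s\in S$, let
\[
\psi_s(z)=\frac{e^{-\rho(z,s)/\theta}}{\sum_{t\in S}e^{-\rho(z,t)/\theta}}.
\]
These functions sum to one, and $\theta\psi_s/2\in\BL_1(\Db)$ because $\log\psi_s$ is $(2/\theta)$-Lipschitz and non-positive. With $t_s=\rho(z,s)-\rho(z,S)$, we have $\psi_s(z)t_s\le t_se^{-t_s/\theta}\le\theta$, so that $\sum_s\psi_s(z)\rho(z,s)\le\rho(z,S)+\eps$. Any $h\in\BL_1(\Db^{M+1})$ thus satisfies
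\[
\Big|h(z_0,\dots,z_M)-\sum_{s_0,\dots,s_M\in S}h(s_0,\dots,s_M)\prod_{i=0}^M\psi_{s_i}(z_i)\Big|\le\sum_{i=0}^M\{\rho(z_i,S)+\eps\}.
\]
Apply \eqref{eq:prod} to each of the at most $N^{M+1}$ products, absorbing $h(s_0,\dots,s_M)$ into the first factor. As $\Ex^*\rho(Z^{(i)},S)\le\eps+\beta+\delta_1$, we get
\[
\bar\delta_M\le(2N^2/\eps)^{M+1}\eta+(M+1)(4\eps+\beta+\delta_1).
\]
Assertion (b) follows by letting $n\to\infty$ and then $\eps\downarrow0$.

\emph{Necessity of Condition~\ref{cond:cover}.} If \eqref{eq:equi} fails, there are $\eps>0$ and $n_1<n_2<\cdots$ with $\Phi_{Q_{n_j}}(1/j)>\eps$ for all $j$. For $n=n_j$, use the mechanism of Theorem~\ref{thm:main}(ii) with $\delta=1/j$. For all other $n$, let the statistic and its replicates be independent draws from $Q_n$. Then (b) holds, while $\Delta_{n_j}\ge\eps/45$. So (c) fails, and (d) fails by \eqref{eq:MC}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
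A constant sequence satisfies Condition~\ref{cond:cover} by separability. Weak convergence to a separable Borel limit is equivalent to convergence of $d_\BL$ to zero \citep[Section~1.12]{VanWel96}. Hence \eqref{eq:beta} holds, and (a) and (b) coincide with their counterparts in Theorem~\ref{thm:equiv}. They imply (c), since weak convergence entails asymptotic measurability. Conversely, (c) gives $\Delta_n\to0$ because $\Delta_n(\cdot)\le2$. The first two inequalities in \eqref{eq:one} and asymptotic measurability then show that $\Ex^*g(Z_n^{(1)})\to Qg$ for each $g\in\BL_1(\Db)$. By the portmanteau theorem, $Z_n^{(1)}\leadsto Q$. Thus $\gamma_n\le2\delta_{1,n}\to0$, and Theorem~\ref{thm:equiv}(c) holds.
\end{proof}

\section{Optimal rates for common limit laws}
\label{sec:rates}

We now evaluate $\Phi_Q$ in the cases met most often. The symbols $\lesssim$ and $\asymp$ refer to $\delta\downarrow0$, with constants depending at most on $k$, $q$ and $A$.

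\begin{cor}\label{cor:rates}
\begin{compactenum}[(a)]
\item Let $k\in\N$ and $q,A>0$ with $q(k-1)\ne k$. Taking the supremum over all laws $Q$ on $\R^k$ with $\int\|z\|^q\,Q(dz)\le A$,
\[
\sup_Q\Phi_Q(\delta)\asymp\delta^\alpha,\qquad\alpha=\frac1{\max(k+1,\;2+k/q)}.
\]
\item For the standard normal law on $\R$, $\;\Phi_Q(\delta)\asymp\delta^{1/2}\{\log(1/\delta)\}^{1/4}$.
\item For the law of the Brownian bridge in $\ell^\infty([0,1])$, $\;\Phi_Q(\delta)\asymp\{\log(1/\delta)\}^{-1/2}$.
\end{compactenum}
\end{cor}

By Theorem~\ref{thm:main}, these are the best possible rates for $\Delta$ in terms of $\delta_2$. Part (c) shows that, for the limit of the classical empirical process, a polynomial rate for two replicates guarantees no more than a logarithmic conditional rate.

To compare (a) with \cite{HauMis14}, let $Y_1,\dots,Y_N$ be exchangeable in $\R^k$ with empirical distribution $\mu_N$, and resample a uniform index. As in the proof of $(a)\Rightarrow(d)$ above,
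\[
\Ex\,d_\BL(\mu_N,Q)\lesssim\big[d_\BL\{(Y_1,Y_2),Q\otimes Q\}+1/N\big]^\alpha.
\]
Their Theorem~1.2 gives this, in an equivalent metric, for exponents smaller than $1/(k+1+k/q)$ and with a moment condition on $Y_1$ as well. The exponent $\alpha$ is that endpoint for $k=1$ and is strictly larger for $k\ge2$. It cannot be increased, as one sees by applying the inequality to the replicates of Theorem~\ref{thm:main}(ii) and letting $N\to\infty$.

The lower bounds in the corollary all come from one observation.

\begin{lem}\label{lem:balls}
Let $Q\ge m\nu$, where $m>0$ and $\nu$ is a law, and let $r\in(0,1]$ and $b\in(0,1/4]$. If every open ball of radius $2r$ has $\nu$-measure at most $b$, then
\[
\Phi_Q(\delta)\ge\min\big[\{\delta r/(8b)\}^{1/2},\,mr/2\big].
\]
\end{lem}

\begin{proof}
By (T2), the set $\{\rho(\cdot,S)<r\}$ is covered by at most $1+2\ell(S)/r$ open balls of radius $2r$. So either $\ell(S)>r/(8b)$, or this set has $\nu$-measure at most $1/2$ and $e_Q(S)\ge mr/2$.
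\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
(a) For $t\in(0,1]$, put $h_j=(t2^{j(k+q)})^{1/k}$, and let $J\ge0$ be the largest integer with $h_J\le1$. Let $S$ be the union of the grids $h_j\Z^k\cap[-2^j,2^j]^k$, $0\le j\le J$. All of them contain the origin, so $\ell(S)\lesssim\sum_{j\le J}2^{jk}h_j^{1-k}$. By Markov's inequality, $e_Q(S)\lesssim\sum_{j\le J}2^{-jq}h_j+2^{-Jq}$. Now
\[
t\,2^{jk}h_j^{1-k}=2^{-jq}h_j=t^{1/k}\,2^{j\{k-q(k-1)\}/k},\qquad2^{-Jq}\asymp t^{q/(k+q)}.
\]
Summing the geometric series gives $t\ell(S)+e_Q(S)\lesssim t^a$ with $a=\min\{1/k,q/(k+q)\}$. Hence $\Phi_Q(\delta)\le\delta/t+t\ell(S)+e_Q(S)\lesssim\delta^{a/(1+a)}=\delta^\alpha$ for $t=\delta^{1/(1+a)}$.

For the lower bound, let $\nu$ be uniform on $[0,R]^k$ with $R\ge1$, and let $m=R^{-q}\min(1,Ak^{-q/2})$. Let $Q$ be $m\nu$ plus an atom of mass $1-m$ at the origin, so that the moment condition holds. Apply Lemma~\ref{lem:balls} with $b=(4r/R)^k$. The choice $(R,r)=(1,\delta^{1/(k+1)})$ gives the order $\delta^{1/(k+1)}$, and $(R,r)=(\delta^{-1/(k+2q)},1)$ gives the order $\delta^{q/(k+2q)}$.

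(b) For the upper bound, take a grid of mesh $\delta$ in $[-R,R]$ with $R^2=2\log(1/\delta)$. Then $\ell(S)\le2R$ and $e_Q(S)\lesssim\delta$. For the lower bound, apply Lemma~\ref{lem:balls} with $\nu$ uniform on $[-R,R]$, where now $R^2=\log(1/\delta)/2$, and with $r=1$, $b=2/R$ and $m=2R(2\pi)^{-1/2}\delta^{1/4}$.

(c) Brownian motion can be approximated by $N$ paths with expected uniform error of order $(\log N)^{-1/2}$ \citep{DerEtAl03}. The same upper bound holds for the bridge, which is a Lipschitz image of it. Take $N=\lceil\delta^{-1/2}\rceil$ and use $\ell(S)\le2N$.

For the lower bound, let $\mathbb B$ and $\mathbb B'$ be independent bridges. The squared mass of any ball of radius $2r$ is at most
\[
\Pr(\|\mathbb B-\mathbb B'\|_\infty\le4r)=\Pr(\|\mathbb B\|_\infty\le2\sqrt2\,r)\le Ce^{-c/r^2}
\]
for some constants $C,c>0$, by Kolmogorov's formula for the law of $\|\mathbb B\|_\infty$. Lemma~\ref{lem:balls} thus applies with $\nu=Q$, $m=1$, $b=\delta$ and $r$ a small multiple of $\{\log(1/\delta)\}^{-1/2}$.
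\end{proof}

\section{Concluding remarks}
\label{sec:concl}

We end with a summary of what the results do and do not say.
\begin{compactitem}
\item An unconditional bound for two replicates always converts into a conditional one. The loss depends only on the target law, through the function $\Phi_Q$, and cannot be reduced by more than a universal factor. We have not tried to optimize the constants.
\item What makes the criterion of \cite{BucKoj19} work is Condition~\ref{cond:cover}. The weak limit, the structure of $\ell^\infty(T)$ and the independence of weights and data can all be dispensed with.
\item The lower bounds concern the worst mechanism for a given law. A particular scheme may well have a smaller conditional error, but proving this requires more information than the size of its unconditional errors.
\item All errors are measured in the bounded Lipschitz distance. Sharp bounds for the Kolmogorov distance are not addressed here.
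\end{compactitem}

\appendix
\section{Proof of Lemma~\ref{lem:feature}}
\label{app}

A \emph{network} on a finite set $S$ is a family of conductances $c_{st}=c_{ts}\ge0$, $s\ne t$, whose positive entries form a connected graph; see \citet[Chapter~2]{LyoPer16}. Its Laplacian is the symmetric matrix $L$ with $u^\top Lu=\sum_{\{s,t\}}c_{st}(u_s-u_t)^2$. Let $G$ be the pseudo-inverse of $L$. For vectors $\zeta$ whose entries sum to zero,
\begin{equation}\label{eq:dual}
\zeta^\top G\zeta=\sup_{u\in\R^S}(2\zeta^\top u-u^\top Lu).
\end{equation}
The effective resistances are $R_{st}=(\1_s-\1_t)^\top G(\1_s-\1_t)$, and $R$ denotes their matrix. The length of a tree enters through the following inequality, which we prove using the classical star--mesh transformation.

\begin{lem}\label{lem:res}
For every network on $S$ and every spanning tree $\mathcal T$ of the complete graph on $S$,
\[
\sum_{\{s,t\}}c_{st}R_{st}^2\le2\sum_{\{s,t\}\in\mathcal T}R_{st}.
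\]
\end{lem}

\begin{proof}
We use induction on $|S|$, the case $|S|=1$ being trivial. Let $x$ be a leaf of $\mathcal T$, attached to $x'$, and let $S'=S\setminus\{x\}$. Put $C=\sum_sc_{xs}$ and $p_s=c_{xs}/C$ for $s\in S'$. The conductances $c'_{st}=c_{st}+Cp_sp_t$ define a network on $S'$, with matrices $L'$ and $G'$. Writing $u'$ for the restriction of $u$ to $S'$, we have
\[
u^\top Lu=u'^\top L'u'+C(u_x-p^\top u')^2.
\]
By \eqref{eq:dual}, it follows that $\zeta^\top G\zeta=\zeta_x^2/C+(\zeta'+\zeta_xp)^\top G'(\zeta'+\zeta_xp)$, where $\zeta'$ is the restriction of $\zeta$. Hence the two networks have the same effective resistances on $S'$. Moreover, with $\phi_s=(G')^{1/2}(\1_s-p)$ and $a_s=\|\phi_s\|^2$,
\[
R_{xs}=1/C+a_s,\qquad R_{st}=a_s+a_t-2\langle\phi_s,\phi_t\rangle,\qquad\sum_sp_s\phi_s=0.
\]
Let $\bar a=\sum_sp_sa_s$. When $R_{st}^2$ is expanded and averaged over ordered pairs, the terms $(a_s+a_t)\langle\phi_s,\phi_t\rangle$ contribute zero, so
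\[
\frac12\sum_{s,t\in S'}p_sp_tR_{st}^2\ge\frac12\sum_{s,t\in S'}p_sp_t(a_s+a_t)^2=\sum_sp_sa_s^2+\bar a^2.
\]
Therefore
\begin{align*}
\sum_{\{s,t\}\subset S}c_{st}R_{st}^2-\sum_{\{s,t\}\subset S'}c'_{st}R_{st}^2
&=C\Big\{\sum_sp_s(1/C+a_s)^2-\frac12\sum_{s,t\in S'}p_sp_tR_{st}^2\Big\}\\
&\le\frac1C+2\bar a-C\bar a^2=\frac2C-C\Big(\bar a-\frac1C\Big)^2\le2R_{xx'}.
\end{align*}
The induction hypothesis, applied to $\mathcal T$ without $x$, completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feature}]
If $|S|=1$, take $\Psi=0$. Assume $|S|\ge2$.

\emph{Fitting a network to the metric.} Let $L^\circ$ be the Laplacian with the row and column of one fixed vertex deleted. Over all non-negative conductances, maximize
\[
\log\det L^\circ-\sum_{\{s,t\}}c_{st}\,\rho(s,t).
\]
This problem is familiar from maximum likelihood estimation under Laplacian constraints \citep{EgiPavOrt17,RotEngZwi23}. The determinant is a polynomial in the conductances and is positive exactly when the graph is connected. The objective is therefore upper semicontinuous and tends to $-\infty$ at infinity, so it has a maximizer, which is a network. The derivative of $\log\det L^\circ$ with respect to $c_{st}$ is $R_{st}$. The first-order conditions thus read
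\begin{equation}\label{eq:kkt}
R_{st}\le\rho(s,t)\quad\text{for all }s,t,\qquad\text{with equality if }c_{st}>0.
\end{equation}
Applying Lemma~\ref{lem:res} to a minimum spanning tree for $\rho$, we obtain
\begin{equation}\label{eq:energy}
\sum_{\{s,t\}}c_{st}\,\rho(s,t)^2=\sum_{\{s,t\}}c_{st}R_{st}^2\le2\ell(S).
\end{equation}

\emph{Definition of $\Psi$.} For $z\in\Db$, choose a probability vector $p^z$ on $S$ that minimizes
\[
H_z(p)=2\sum_sp_s\,\rho(z,s)-\frac12\,p^\top Rp,
\]
and set $\Psi(z)=G^{1/2}p^z$. By the first-order conditions on the simplex, there is $\lambda_z\in\R$ such that
\begin{equation}\label{eq:obst}
(Rp^z)_s\le2\rho(z,s)-\lambda_z\quad\text{for all }s,\qquad\text{with equality if }p^z_s>0.
\end{equation}

\emph{Property (a).} Let $\zeta=p^z-p^{z'}$, which we may assume to be non-zero, and let $v=G\zeta$. Then $Lv=\zeta$, so $v$ is not constant. If $A$ is the set where $v$ is maximal, connectedness gives
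\[
\sum_{s\in A}\zeta_s=\sum_{s\in A,\;t\notin A}c_{st}(v_s-v_t)>0.
\]
Hence $v$ attains its maximum at some $s$ with $\zeta_s>0$, and so $p^z_s>0$. Likewise, it attains its minimum at some $s'$ with $p^{z'}_{s'}>0$. From \eqref{eq:obst} for $z$ and $z'$,
\[
(R\zeta)_s\ge-2\rho(z,z')+\lambda_{z'}-\lambda_z,\qquad(R\zeta)_{s'}\le2\rho(z,z')+\lambda_{z'}-\lambda_z.
\]
Since $R_{st}=G_{ss}+G_{tt}-2G_{st}$ and $\zeta$ sums to zero, the vector $R\zeta+2v$ is constant. It follows that $\max v-\min v\le2\rho(z,z')$. The inner product in (a) equals $v^\top p^y-v^\top p^{y'}$, a difference of two averages of $v$, which proves (a).

\emph{Property (b).} Let $m_z=\sum_sp^z_s\,\rho(z,s)$. By \eqref{eq:kkt} and the triangle inequality, $(p^z)^\top Rp^z\le2m_z$. Comparing $p^z$ with the unit mass at a point of $S$ nearest to $z$ gives
\[
m_z\le H_z(p^z)\le2\rho(z,S).
\]
Given $h\in\BL_1(\Db)$, let $u$ be its restriction to $S$, let $b$ be the mean of the entries of $u$, and let $a=L^{1/2}u$. By \eqref{eq:energy}, $\|a\|^2=u^\top Lu\le2\ell(S)$. As $L^{1/2}G^{1/2}$ is the orthogonal projection onto the vectors with zero sum, $b+\langle a,\Psi(z)\rangle=\sum_sp^z_s\,h(s)$. This differs from $h(z)$ by at most $m_z\le2\rho(z,S)$.
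\end{proof}

\end{document}
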